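\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Exciting games with early termination: an elementary proof of well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The entropy of Aldous's most random match, when the match is allowed to finish early, solves $2\partial_te=\log(-\partial_{xx}e)$ with zero terminal and boundary data. Guo, Howison, Possama\"i and Reisinger showed that this problem has a unique classical solution, described its shape, and represented it through the logarithmic diffusion equation. Their proof relies on stochastic control, viscosity solutions and the Evans--Krylov theorem. We give a short, self-contained proof which uses none of these, and no existence or regularity theorem for parabolic equations. We start the implicit Euler scheme for logarithmic diffusion directly at the singular datum $p_0=0$, and show by induction that $0\le p_n-p_{n-1}\le p_n/n$. This inequality provides positivity, compactness and classical regularity at once.

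\medskip
\noindent{\bf Keywords: }max-entropy martingale, logarithmic diffusion, implicit Euler scheme, Aronson--B\'enilan estimate, classical solution, weak solution.
\end{abstract}

\section{Introduction}\label{sec:intro}

Our subject is a question of Aldous \cite{aldous} on how uncertain a match can be. When two equally strong opponents play for a time $T>0$, the conditional probability that the first one wins is a martingale which goes from $1/2$ to $\{0,1\}$. Aldous asked which such martingale has the largest entropy. He argued heuristically that the entropy $e(t,x)$ still to be gained at time $t$, when the win-probability is $x$, should satisfy
\begin{align}
2\partial_te(t,x)&=\log\big(-\partial_{xx}e(t,x)\big),\; (t,x)\in\Omega_T\coloneqq(0,T)\times(0,1),\label{pde}\\
e(T,x)&=0,\; x\in(0,1),\label{tc}\\
e(t,0)&=e(t,1)=0,\; t\in(0,T).\label{bc}
\end{align}
Condition \eqref{bc} lets the match be decided before time $T$. Backhoff-Veraguas and Beiglb\"ock \cite{bb} solved explicitly the variant in which this is forbidden, and Backhoff, Wang and Zhang \cite{bwz} extended that variant to several players. In both works time and space can be separated, which \eqref{bc} rules out.

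\medskip
The problem \eqref{pde}--\eqref{tc}--\eqref{bc} was settled by Guo, Howison, Possama\"i and Reisinger \cite[Theorem 1.3]{ghpr}. They also linked it to the logarithmic diffusion equation, formally satisfied by $p(t,x)=-\partial_{xx}e(T-t,x)$:
\begin{align}
2\partial_tp(t,x)&=\partial_{xx}\log p(t,x),\; (t,x)\in\Omega_T,\label{pde2}\\
p(0,x)&=0,\; x\in(0,1),\label{ic2}\\
p(t,0)&=p(t,1)=1,\; t\in(0,T).\label{bc2}
\end{align}
Theirs is the only proof that we know of. It obtains $e$ as the value of a control problem, bounds the controls from below by a time change, and then applies a comparison theorem for viscosity solutions and the Evans--Krylov theorem. The link with $p$ needs a second construction, in which the datum in \eqref{ic2} is raised to $1/n$. That step draws on the stability of viscosity solutions, and on existence, convergence and uniqueness results from the literature on \eqref{pde2}.

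\medskip
We obtain $e$ and $p$ from a single construction, the implicit Euler scheme
\[
2(p_n-p_{n-1})=h(\log p_n)^{\prime\prime},\; p_n(0)=p_n(1)=1,\; p_0=0,
\]
with step $h>0$. The argument consists of three observations.
\begin{enumerate}
\item[O1:] The scheme never takes the logarithm of $p_0$, so the singular datum needs no regularisation.
\item[O2:] By induction, $0\le p_n-p_{n-1}\le p_n/n$. The scheme turns this into $0\le(\log p_n)^{\prime\prime}\le2/(nh)$, and hence it has a positive and continuous limit point $p$ as $h\longrightarrow0$.
\item[O3:] No further regularity is needed, since the derivatives $\partial_{xx}e$ and $2\partial_te$ turn out to be $-p$ and $\log p$, with time reversed.
\end{enumerate}

The ingredients have a long history. Implicit time-stepping as an existence method is due to Rothe \cite{rothe}, and it underlies the semigroup theory of Crandall and Liggett \cite{cl}; see Brezis \cite{brezis} for the gradient-flow structure behind our energy bound, and Rubinstein \cite{rubinstein} for the analogous discretisation of the Ricci flow. An implicit finite-difference scheme also appears in \cite[Section 4]{ghpr}, where its convergence is deduced from the viscosity theory. The upper bound in O2 is a discrete form of $\partial_tp\le p/t$. Estimates of this type go back to Aronson and B\'enilan \cite{ab}, B\'enilan and Crandall \cite{bc}, and Crandall and Pierre \cite{cp}; see Esteban, Rodr\'iguez and V\'azquez \cite{erv} for singular diffusions in one dimension, and Di Francesco and Matthes \cite{dfm} for a space-discrete version for the porous medium equation. The test function which gives uniqueness of $p$ is Ole\u{\i}nik's, see \cite[Chapter 5]{vazquez}. Our contribution is to combine these ideas into a complete proof of the theorem of \cite{ghpr}. No result from any of the works above is assumed.

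\medskip
We call $e$ a \emph{classical solution} if $e\in C^{1,2}(\Omega_T)\cap C(\overline\Omega_T)$, $\partial_{xx}e<0$ on $\Omega_T$, and \eqref{pde}--\eqref{tc}--\eqref{bc} hold. Remark \ref{rem:cont} shows that continuity up to the boundary is no restriction. For $p$ we use the following notion.

\begin{Definition}\label{def:weak}
A weak solution to \eqref{pde2}--\eqref{ic2}--\eqref{bc2} is a non-negative function $p$ such that
\begin{enumerate}[label=$(\roman*)$]
\item $p$ takes the values prescribed in \eqref{ic2} and \eqref{bc2}$;$
\item $p\in\LL^2(\Omega_T)\cap C\big((0,T],H^1((0,1))\big);$
\item $\log p\in\LL^1_{\rm loc}(\Omega_T)$ and $\partial_x\log p\in\LL^2(\Omega_T);$
\item for every $\phi\in H^1(\Omega_T)\cap C(\overline\Omega_T)$ which is zero on the sides $t=T$, $x=0$ and $x=1$,
\begin{equation}\label{weak}
\iint_{\Omega_T}\Big(p\,\partial_t\phi-\frac12\,\partial_x(\log p)\,\partial_x\phi\Big)\dd x\dd t=0.
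\end{equation}
\end{enumerate}
\end{Definition}

\begin{Remark}
This is {\rm\cite[Definition 1.2]{ghpr}} for the present data, with one necessary correction. As printed, that definition asks for $H^1$-continuity on the closed interval $[0,T]$, and then no solution exists. Indeed, $p$ would be continuous on $\overline\Omega_T$, so \eqref{bc2} would give $p(0,0)=1$. But \eqref{weak} with $\phi(t,x)=(1-t/\delta)^+\psi(x)$, $\psi\in C_c^\infty((0,1))$, gives $p(0,\cdot)=0$ as $\delta\longrightarrow0$. We therefore leave out $t=0$ in $(ii)$.
\end{Remark}

With $e_\infty(x)\coloneqq x(1-x)/2$, the result reads as follows.

\begin{Theorem}[Guo, Howison, Possama\"i and Reisinger]\label{thm:main}
The problem \eqref{pde}--\eqref{tc}--\eqref{bc} has exactly one classical solution $e$, and \eqref{pde2}--\eqref{ic2}--\eqref{bc2} has exactly one weak solution $p$. Furthermore
\begin{enumerate}[label=$(\roman*)$]
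\item $0\le e\le e_\infty$ on $\overline\Omega_T;$
\item the two solutions are related by
\begin{equation}\label{repr}
e(t,x)=-\int_0^x\int_0^yp(T-t,z)\dd z\dd y+x\int_0^1\int_0^yp(T-t,z)\dd z\dd y,\; (t,x)\in\overline\Omega_T;
\end{equation}
\item $e(\cdot,x)$ is non-increasing for each $x\in[0,1];$
\item $e(t,\cdot)$ is concave and symmetric about $1/2$ for each $t\in[0,T]$.
\end{enumerate}
\end{Theorem}

The proof also shows that $\partial_te$ and $\partial_{xx}e$ are continuous up to the sides $x=0$ and $x=1$ for $t<T$.

\section{A time-stepping scheme}\label{sec:scheme}

Fix $h>0$ and set $A(v)\coloneqq\exp(v)-hv^{\prime\prime}/2$ for $v\in C^2([0,1])$. One step of the scheme amounts to inverting $A$, so we begin with this.

\begin{Lemma}\label{lem:step}
$(i)$ If $A(v)\le A(w)$ on $(0,1)$ and $v\le w$ on $\{0,1\}$, then $v\le w$ on $[0,1]$.

\smallskip
\noindent$(ii)$ For every continuous $f:[0,1]\longrightarrow[0,1]$, there is a non-positive $w\in C^2([0,1])$ with $A(w)=f$ and $w(0)=w(1)=0$.
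\end{Lemma}

\begin{proof}
$(i)$ A positive maximum of $v-w$ would be interior. At such a point $\exp(v)>\exp(w)$ and $v^{\prime\prime}\le w^{\prime\prime}$, so that $A(v)>A(w)$, a contradiction.

\medskip
$(ii)$ For $g\in C([0,1])$, let $Rg$ be the solution of the linear problem $y-hy^{\prime\prime}/2=g$, $y(0)=y(1)=0$. The argument for $(i)$ shows that $R$ preserves order. Its norm on $C([0,1])$ is therefore $\|R1\|_\infty=1-1/\cosh(1/\sqrt{2h})<1$. The problem to be solved is
\[
w=R\big(w-\exp(w)+f\big).
\]
On $(-\infty,0]$, the function $r\longmapsto r-\exp(r)$ is $1$-Lipschitz and at most $-1$. Since $f\le1$, the right-hand side is a contraction of $\{w\in C([0,1]):w\le0\}$ into itself, and so it has a fixed point.
\end{proof}

Starting from $p_0\coloneqq0$, we can thus define for $n\ge1$
\[
A(w_n)=p_{n-1},\; w_n(0)=w_n(1)=0,\; p_n\coloneqq\exp(w_n).
\]
Then $0<p_n\le1$, and
\begin{equation}\label{scheme}
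2(p_n-p_{n-1})=hw_n^{\prime\prime}.
\end{equation}
The next proposition contains all the estimates that we need.

\begin{Proposition}\label{prop:est}
We have
\begin{gather}
0\le p_n-p_{n-1}\le\frac{p_n}n,\; n\ge1,\label{key}\\
h\sum_{n\ge1}\int_0^1|w_n^\prime|^2\dd x\le2.\label{energy}
\end{gather}
\end{Proposition}

\begin{proof}
As $p_0=0$, \eqref{key} holds for $n=1$. If it holds for some $n$, then $p_{n-1}\le p_n\le p_{n-1}+p_n/n$, which says exactly that
\[
A(w_n)\le A(w_{n+1})\le A\big(w_n+\log(1+1/n)\big).
\]
Lemma \ref{lem:step}.$(i)$ gives $p_n\le p_{n+1}\le(1+1/n)p_n$, and this is \eqref{key} for $n+1$.

\medskip
Next, multiply \eqref{scheme} by $-w_n$ and integrate by parts. Since $-\log$ is decreasing and $p_{n-1}\le p_n$,
\[
h\int_0^1|w_n^\prime|^2\dd x=2\int_0^1(p_n-p_{n-1})(-\log p_n)\dd x\le2\int_0^1\int_{p_{n-1}(x)}^{p_n(x)}(-\log r)\dd r\dd x.
\]
The sum over $n$ is at most $2\int_0^1(-\log r)\dd r=2$.
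\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{Convergence of the scheme}

For $f\in C([0,1])$, write
\[
(Gf)(x)\coloneqq-\int_0^x\int_0^yf(z)\dd z\dd y+x\int_0^1\int_0^yf(z)\dd z\dd y.
\]
This is the only function which vanishes at $0$ and $1$ and has second derivative $-f$. On functions of $(t,x)$, we let $G$ act in $x$.

\begin{Proposition}\label{prop:limit}
There is a weak solution $p$ to \eqref{pde2}--\eqref{ic2}--\eqref{bc2} which is continuous and $(0,1]$-valued on $(0,T]\times[0,1]$, and which satisfies
\begin{equation}\label{identity}
(Gp)(t,x)=-\frac12\int_0^t\log p(s,x)\dd s\le\sqrt{t/2},\; (t,x)\in\overline\Omega_T.
\end{equation}
\end{Proposition}

\begin{proof}
Let $p^h(0,\cdot)\coloneqq0$, and for $n\ge1$ and $(n-1)h<t\le nh$ set
\[
w^h(t,\cdot)\coloneqq w_n,\; p^h(t,\cdot)\coloneqq p_n-(n-t/h)(p_n-p_{n-1}).
\]
Thus $p^h$ is continuous, $[0,1]$-valued and piecewise affine in $t$, and \eqref{scheme} becomes
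\begin{equation}\label{interp}
2\partial_tp^h=\partial_{xx}w^h,\; t\notin h\N.
\end{equation}

\emph{Step 1: compactness.} By \eqref{scheme} and \eqref{key}, $|w_n^{\prime\prime}|\le2/(nh)$. As $w_n$ vanishes at both endpoints, $w_n^\prime$ vanishes somewhere, so the same bound holds for $|w_n^\prime|$, for $|w_n|$, and for $|p_n^\prime|=p_n|w_n^\prime|$. Using $t\le nh$, and $nh\le2(n-1)h$ when $n\ge2$, we get for $t>h$
\begin{equation}\label{bounds}
\max\big\{|w^h|,|\partial_xw^h|,|\partial_{xx}w^h|\big\}\le\frac2t,\quad|\partial_tp^h|\le\frac1t,\quad|\partial_xp^h|\le\frac4t,\quad|p^h-\exp(w^h)|\le\frac ht.
\end{equation}
By the Arzel\`a--Ascoli theorem, $p^h$ converges locally uniformly on $(0,T]\times[0,1]$ to a continuous function $p$, along a sequence $h\longrightarrow0$ which we now fix. We put $p(0,\cdot)\coloneqq0$. For $t>0$, \eqref{bounds} shows that $\exp(-2/t)\le p\le1$ and that $w^h\longrightarrow w\coloneqq\log p$ locally uniformly. In particular \eqref{bc2} holds.

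\medskip
Given $\eps>0$, the first bound in \eqref{bounds} keeps the functions $w^h(t,\cdot)$, $h<\eps\le t$, in a compact subset of $C^1([0,1])$. Within such a set, uniform convergence implies convergence in $C^1([0,1])$. It follows that $\partial_xw^h\longrightarrow\partial_xw$ pointwise, and that $w$, hence also $p$, belongs to $C\big((0,T],C^1([0,1])\big)$. We have verified $(i)$ and $(ii)$ of Definition \ref{def:weak}.

\medskip
\emph{Step 2: the equations.} From \eqref{energy} and $|w_n(x)|^2\le\int_0^1|w_n^\prime(y)|^2\dd y$, we have
\[
\iint_{\Omega_T}|\partial_xw^h|^2\dd x\dd t\le2,\; \text{and}\; \int_0^T|w^h(t,x)|^2\dd t\le2,\; x\in[0,1].
\]
A bounded sequence in $\LL^2$ which converges pointwise also converges weakly. Hence $\partial_xw^h\rightharpoonup\partial_xw$ in $\LL^2(\Omega_T)$, $w^h(\cdot,x)\rightharpoonup w(\cdot,x)$ in $\LL^2((0,T))$ for each $x$, and $w$ obeys the same two bounds. This gives Definition \ref{def:weak}.$(iii)$.

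\medskip
Now multiply \eqref{interp} by a test function $\phi$ as in Definition \ref{def:weak}.$(iv)$ and integrate by parts. There are no boundary terms, since $p^h(0,\cdot)=0$ and $\phi$ vanishes on the other three sides. Separately, apply $G$ to \eqref{interp} and integrate in time. The results are
\[
\iint_{\Omega_T}\Big(p^h\partial_t\phi-\frac12\partial_xw^h\partial_x\phi\Big)\dd x\dd t=0,\; \text{and}\; (Gp^h)(t,x)=-\frac12\int_0^tw^h(s,x)\dd s.
\]
We pass to the limit by dominated convergence in the terms with $p^h$, and by weak convergence in those with $w^h$. This yields \eqref{weak} and the equality in \eqref{identity}. The inequality in \eqref{identity} follows from $\int_0^T|w(s,x)|^2\dd s\le2$ by Cauchy--Schwarz.
\end{proof}

\subsection{Uniqueness of classical and weak solutions}

\begin{Lemma}\label{lem:unique}
There is at most one classical solution to \eqref{pde}--\eqref{tc}--\eqref{bc}, and at most one weak solution to \eqref{pde2}--\eqref{ic2}--\eqref{bc2}.
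\end{Lemma}

\begin{proof}
Suppose that $e$ and $\tilde e$ are classical solutions with $e>\tilde e$ at some $(t_o,x_o)\in\Omega_T$. For small $\eps>0$, the maximum of $e-\tilde e-\eps(T-t)$ over $[t_o,T]\times[0,1]$ is positive, so it is attained at a point with $t<T$ and $0<x<1$. There we have $\partial_te+\eps\le\partial_t\tilde e$ and $\partial_{xx}e\le\partial_{xx}\tilde e$. By \eqref{pde}, the second inequality gives $\partial_te\ge\partial_t\tilde e$, contradicting the first. Hence $e\le\tilde e$, and exchanging roles, $e=\tilde e$.

\medskip
Let now $p$ and $\tilde p$ be weak solutions. By Definition \ref{def:weak}.$(iii)$, for almost every $t$ the function $\log p(t,\cdot)$ agrees almost everywhere with some $v\in H^1((0,1))$. The continuous functions $p(t,\cdot)$ and $\exp(v)$ then coincide, so $v(0)=v(1)=0$. Thus $\log p\in\LL^2\big((0,T),H_0^1((0,1))\big)$, and likewise for $\tilde p$. Consequently
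\[
\phi(t,\cdot)\coloneqq\int_t^T\big(\log p(s,\cdot)-\log\tilde p(s,\cdot)\big)\dd s
\]
lies in $H^1\big((0,T),H^1_0((0,1))\big)\subset H^1(\Omega_T)\cap C(\overline\Omega_T)$ and is an admissible test function. Subtracting the identities \eqref{weak} for $p$ and $\tilde p$, and using $\log p-\log\tilde p=-\partial_t\phi$, we find
\[
\iint_{\Omega_T}(p-\tilde p)(\log p-\log\tilde p)\dd x\dd t=\frac12\iint_{\Omega_T}(\partial_t\partial_x\phi)\,\partial_x\phi\dd x\dd t=-\frac14\int_0^1|\partial_x\phi(0,x)|^2\dd x\le0.
\]
The first integrand is positive wherever $p\ne\tilde p$. So $p=\tilde p$ almost everywhere, and by continuity on all of $(0,T]\times[0,1]$.
\end{proof}

\begin{Remark}\label{rem:cont}
Uniqueness on $\Omega_T$ persists if a solution $e\in C^{1,2}(\Omega_T)$ is only asked to attain its data along lines, that is, $e(t,0+)=e(t,1-)=e(T-,x)=0$ for each $(t,x)\in\Omega_T$. Indeed, $e(t,\cdot)$ is then concave and non-negative, so $0\le e(t,x)\le2e(t,\delta)$ for $0<x\le\delta\le1/2$, and similarly near $x=1$. Taking $\delta$ small near the lateral sides, and $\delta=1/2$ near $t=T$, shows that $e$ is continuous on $(0,T]\times[0,1]$. The proof above uses nothing more.
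\end{Remark}

\subsection{Regularity and shape of the entropy function}

It remains to read off the theorem from \eqref{identity}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $p$ from Proposition \ref{prop:limit} and define $e(t,x)\coloneqq(Gp)(T-t,x)$, which is \eqref{repr}. Then \eqref{tc} and \eqref{bc} hold. On $[0,T)\times[0,1]$, the functions $e$ and $\partial_xe$ are continuous, and the definition of $G$ and \eqref{identity} give respectively
\[
\partial_{xx}e(t,x)=-p(T-t,x)<0,\; \text{and}\; 2\partial_te(t,x)=\log p(T-t,x)\le0.
\]
Both derivatives are continuous on that set, and together they give \eqref{pde}. By \eqref{identity}, $0\le e(t,x)\le\sqrt{(T-t)/2}$, so $e$ is continuous at $t=T$ too. Therefore $e$ is a classical solution, and Lemma \ref{lem:unique} shows that $e$ and $p$ are unique.

\medskip
The two signs above give concavity in $x$ and monotonicity in $t$. The function $e_\infty-e(t,\cdot)$ vanishes at $0$ and $1$ and has second derivative $p(T-t,\cdot)-1\le0$, so it is non-negative. Finally, $(t,x)\longmapsto e(t,1-x)$ is also a classical solution, and hence equals $e$.
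\end{proof}

\begin{Remark}
The scheme also recovers the comparison, proved in {\rm\cite[Section 3.3]{ghpr}}, with the match of {\rm\cite{bb}} that never ends early. The functions $\bar p_n(x)\coloneqq nh\pi^2/\sin^2(\pi x)$ satisfy $A(\log\bar p_n)=\bar p_{n-1}$ on $(0,1)$ for $n\ge1$, and blow up at the endpoints. The argument of {\rm Lemma \ref{lem:step}.$(i)$} gives $p_n\le\bar p_n$ by induction, whence $p(t,x)\le\pi^2t/\sin^2(\pi x)$. In particular, \eqref{ic2} is attained locally uniformly on $(0,1)$.
\end{Remark}

\end{document}
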